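\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}

\title{Connecting orbits and Arnold diffusion near tangency\\ in Hamiltonian impact systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an integrable Hamiltonian impact system, the tori that touch the wall tangentially separate impacting from non-impacting motion. We prove that a perturbation of size $\eps$ turns them into a channel of instability, along which orbits travel in polynomial time. For two degrees of freedom and a Diophantine tangent torus, there are orbits that cross the tangency band, up to an arbitrarily small fraction of its width, in $O(\eps^{-2})$ returns. This establishes, asymptotically and for the flow itself, the connecting orbits that Pnueli and Rom-Kedar observed numerically in a truncated map. For $n\ge3$ hardening oscillators and a wall that is tilted or bent by $\eps$, we obtain Arnold diffusion: any curve of tangent tori that avoids finitely many resonances is followed by an orbit, in time $O(\eps^{-3})$. For a flat wall and a smooth coupling, the actions drift by $\eps^\gamma$ in polynomial time for arbitrarily small $\gamma>0$, so Nekhoroshev's estimates fail. The non-degeneracy conditions are explicit, and the results hold for every sufficiently small $\eps$. The proof treats the phase lost at each impact as an independent variable of a smooth action, and shows that minimizers of this action avoid grazing.
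\end{abstract}

\section{Background}

A Hamiltonian impact system describes a particle that moves in a smooth potential inside a domain and bounces elastically off its boundary \cite{KT}. If the potential is a sum of one-dimensional potentials and the boundary is a wall perpendicular to one of the axes, the system is Liouville integrable. Pnueli and Rom-Kedar developed the perturbation theory of such systems with two degrees of freedom (DOF). They showed that KAM theory applies to the tori that miss the wall and to those that hit it transversally \cite{PR18,PR21}. The remaining tori touch the wall tangentially. Near them the return map has the square-root singularity known from grazing periodic orbits \cite{Nord} and from slow-fast systems \cite{GN}.

In \cite{PR} the same authors derived the return map near a tangent torus and proved that all tangent orbits are confined to a thin \emph{tangency band}. They explored the inside of the band by simulating a truncated map. Orbits stayed in narrow layers for very long times, as if held by barriers. Eventually they passed from one edge of the band to the other, after a time that grew like a power of $1/\eps$. The existence of such connecting orbits is the numerical Claim 2.8 of \cite{PR}. Whether a tangency really creates a region of instability, and on what time scale, was left unproved.

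With three or more DOF the tangent tori form a family at each energy, and the same question concerns Arnold diffusion \cite{Arn}. In analytic convex systems without impacts, any substantial drift takes an exponentially long time \cite{Nek,Pos}. In smooth convex systems drift has been constructed for generic perturbations, along resonances and their normally hyperbolic cylinders \cite{BKZ,Cheng,KZ}. The non-smooth studies closest to this one also start from hyperbolic objects: the separatrices of coupled rocking blocks in \cite{GHS}, and a hyperbolic closed geodesic of the boundary of a convex billiard in \cite{CT}. We know of no earlier result in which grazing itself produces the diffusion.

Here we answer both questions by one construction, which uses no hyperbolic invariant set. Two of its ideas are borrowed. The first is Mather's mechanism: one may change the cohomology class in an action functional, provided the change is made where minimizers do not go \cite{M91,M93}, see also \cite{Ber}. Variational estimates of diffusion times, away from finitely many resonances, appear in \cite{BBB}. The second idea is that a singularity of a billiard map can exclude invariant curves \cite{M82,Hub}, see also \cite{Boy}. The new ingredients are a smooth variational principle that covers impacting and non-impacting returns together, and a quantitative proof that its minimizers avoid grazing in any dimension.

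Section \ref{sec:setup} contains the setting and the results. Section \ref{sec:action} constructs the action of one return, and Section \ref{sec:var} sets up the variational problem. We show in Section \ref{sec:near} that its minimizers stay near tangency, and in Section \ref{sec:gap} that they are true orbits. Section \ref{sec:appl} deduces Theorems \ref{thm:band}--\ref{thm:nek}, and Section \ref{sec:disc} discusses what remains open.

\section{Set up and main results}\label{sec:setup}

\subsection{Setup}

Let $n=d+1\ge2$ and write $q=(q_1,q')$.

\begin{defn}
The \emph{wall system} is the flow of
\[
H=\sum_{i=1}^n\Big(\frac{p_i^2}2+V_i(q_i)\Big)+\eps V_c(q)
\quad\text{in the domain}\quad q_1\ge q_1^w+\eps W(q'),
\]
with elastic reflections at the boundary. Here $q_1^w<0$, all functions are $C^\infty$, $V_i(0)=0$, $q_iV_i'(q_i)>0$ for $q_i\ne0$, and $V_i\to\infty$ as $|q_i|\to\infty$.
\end{defn}

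The system of \cite{PR} is the case $n=2$, $W=0$. Wall deformations were considered in \cite{PR18}.

All angles are taken modulo $1$. Let $(\varphi,A)$ be action-angle variables of the first oscillator, with $\varphi=0$ at its left turning point. Let $(\theta,I)\in\T^d\times(0,\infty)^d$ be those of the other oscillators. Denote the partial energies by $H_1(A)$ and $H_i(I_i)$, and put $\omega_1=H_1'$. Define $A_*$ by $H_1(A_*)=V_1(q_1^w)$, and fix an energy $E>V_1(q_1^w)$. The unperturbed energy surface is a graph $A=A_*-\cH(I)$. The vector
\[
\rho(I)=\nabla\cH(I)=(H_2',\dots,H_n')/\omega_1
\]
is the rotation vector of $\theta$ per oscillation of $q_1$. At $\eps=0$ the impacting tori are those with $\cH<0$, and the tangent tori form the \emph{tangency surface}
\[
\Gamma=\{\cH=0\}=\Big\{I:\ \textstyle\sum_{i\ge2}H_i(I_i)=E-V_1(q_1^w)\Big\}.
\]
A point $I$ lies on a \emph{resonance of order} $|k|$ if $k\cdot\rho(I)\in\Z$ with $k\in\Z^d\setminus\{0\}$. It is \emph{Diophantine} if $|m+k\cdot\rho(I)|\ge c_D|(m,k)|^{-\nu_D}$ for some $c_D,\nu_D>0$ and all non-zero $(m,k)\in\Z^{1+d}$.

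The \emph{convexity condition} is that $D^2\cH>0$ on a convex open set $\cD$ containing the actions under consideration. We have $\omega_1D^2\cH=\mathrm{diag}(H_i'')_{i\ge2}+H_1''\rho\rho^{T}$. So the condition holds everywhere if all the oscillators are \emph{hardening}, that is, $H_i''>0$. An example is $V_i=q_i^2/2+q_i^4/4$.

We treat two cases.
\begin{itemize}
\item[(W)] $V_c=0$, so only the wall is perturbed.
\item[(C)] $V_c$ and $W$ are arbitrary. We fix a Diophantine point $I_*\in\Gamma$ and $\gamma\in(0,\frac14)$, and work within distance $O(\eps^\gamma)$ of $I_*$.
\end{itemize}

\subsubsection*{The return map}

Let $\mathcal F_\eps$ be the return map to the section $\Sigma_E=\{H=E,\ \varphi=\frac12\}$, where $q_1$ is at its right turning point. Return times near tangency are bounded, so time may be counted in returns. We write $z_t=\mathcal F_\eps^t(z_0)$.

In Section \ref{sec:avg} we construct canonical coordinates that are $O(\eps)$-close to $(\theta,I)$, a function $\cH_\eps=\cH+O(\eps)$ and a smooth function $\chi(\varphi,\theta,I)$. In case (W) the coordinates are unchanged, $\cH_\eps=\cH$ and $\chi=0$. Define the \emph{level} and the \emph{tangency profile} by
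\begin{equation}\label{eq:h}
J=\frac{\cH_\eps(I)}{\eps},\qquad
h(\theta,I)=\frac{V_1'(q_1^w)}{\omega_1(A_*)}\,W(q'(\theta,I))+\partial_\varphi\chi(0,\theta,I).
\end{equation}
In case (C), let $U_{mk}$ be the Fourier coefficients of $V_c/\omega_1$ on the torus $I=I_*$. Then
\[
\partial_\varphi\chi(0,\theta,I_*)=\sum_{(m,k)\ne0}\frac{m\,U_{mk}}{m+k\cdot\rho(I_*)}\,e^{2\pi i k\cdot\theta}.
\]
Up to a small error, a return includes an impact exactly when $J+h<0$, where $h$ is evaluated as the particle passes the wall. In the notation of \cite{PR}, $\Omega=2\pi\rho(I_*)$ and the shear $\tau$ has the sign of $\cH''(I_*)$. The Melnikov function $f$ is a multiple of a translate of $h(\cdot+\rho)-h$.

\subsection{Main results}

For $n=2$ the surface $\Gamma$ is a single point $I_*$. To leading order, the levels that contain tangent orbits fill the interval between $J_-=-\max h$ and $J_+=-\min h$.

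\begin{mainthm}\label{thm:band}
Let $n=2$. Suppose that $I_*$ is Diophantine and that the critical points of $h(\cdot,I_*)$ are non-degenerate. For every $\eta>0$ there is $C$ such that the following holds for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(a)] For any finite sequence $J^{(1)},J^{(2)},\dots$ in $[J_-,J_+]$, some orbit visits the sets $\{|J-J^{(j)}|\le\eta\}$ in this order, with at most $C\eps^{-2}$ returns between consecutive visits.
\item[(b)] If $\cH''(I_*)\ne0$, the tangency band lies between two invariant circles, on which $|J-J_-|\le\eta$ and $|J-J_+|\le\eta$ respectively. On the annulus between them, $\mathcal F_\eps$ has topological entropy at least $\eps^2/C$.
\end{enumerate}
\end{mainthm}

Thus the layers seen in the simulations are not separated by invariant circles. Part (a) needs no assumption on the shear, so it covers harmonic oscillators too. One return changes $J$ by $O(\sqrt\eps)$. Hence the shortest connection time lies between constant multiples of $\eps^{-1/2}$ and $\eps^{-2}$. The numerical fit in \cite[Section 6.2]{PR} for the time needed to approach both edges is also proportional to $\eps^{-2}$.

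For $n\ge3$, motion along $\Gamma$ is an exchange of energy among the oscillators $2,\dots,n$.

\begin{mainthm}[Arnold diffusion]\label{thm:arnold}
Let $n\ge3$ and $V_c=0$. Suppose that the oscillators are hardening and that none of the derivatives $\partial W/\partial q_i$, $2\le i\le n$, vanishes anywhere. For every compact $\Gamma_0\subset\Gamma$ there is $k_0$ with the following property. Let $I^*:[0,S]\to\Gamma_0$ be a curve, parametrized by arc length, that meets no resonance of order at most $k_0$. Then there are $\kappa,C>0$ such that, for every sufficiently small $\eps>0$, some orbit satisfies
\[
|I(z_t)-I^*(\kappa\eps^3t)|\le C\eps^{1/4}\qquad\text{for }0\le t\le S\kappa^{-1}\eps^{-3}.
\]
\end{mainthm}

The simplest example is a flat wall tilted towards every axis: $W=\sum_{i\ge2} a_iq_i$ with all $a_i\neq0$. For almost every $E$, almost every point of $\Gamma$ is non-resonant. Every such point has a neighborhood in $\Gamma$, independent of $\eps$, in which all curves satisfy the resonance hypothesis.

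The general non-degeneracy condition is the following.

\begin{defn}\label{def:adm}
A pair $(I,J)\in\Gamma\times\R$ is \emph{admissible} if there are $\vartheta_1,\dots,\vartheta_d\in\T^d$ with $J+h(\vartheta_k,I)=0$ such that the vectors $n_k=\nabla_\theta h(\vartheta_k,I)$ are linearly independent and $\rho(I)\cdot n_k\ne0$ for all $k$.
\end{defn}

This is an open condition. It holds for suitable $J$ whenever $h(\cdot,I)$ has a non-degenerate local extremum, because the normals to a nearby level set point in all directions.

\begin{mainthm}\label{thm:nek}
Let $n\ge3$ and consider case (C), for instance with a flat wall. Suppose that $D^2\cH(I_*)>0$ and that $(I_*,J_*)$ is admissible for some $J_*$. Then, for every sufficiently small $\eps>0$, every curve of length $\eps^\gamma$ in $\Gamma$ that starts at $I_*$ is followed within distance $O(\eps^{1/4})$ by an orbit, in $O(\eps^{\gamma-3})$ returns.
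\end{mainthm}

Without the wall, and for analytic potentials, the actions change by $O(\eps^{1/2n})$ over exponentially long times \cite{Pos}. Since $\gamma$ is arbitrarily small, no estimate of this type survives near tangency.

The three theorems are consequences of one shadowing statement.

\begin{mainthm}\label{thm:shadow}
Assume the convexity condition, in case (W) or (C). Let $\cK\subset(\Gamma\cap\cD)\times\R$ be a compact set of admissible pairs, and let $\eta>0$. There is $k_0$ with the following property. If $\cK'\subset\cK$ is compact and meets no resonance of order at most $k_0$, then there are $\kappa,C,\eps_0>0$ such that the following holds for $0<\eps<\eps_0$. Let $(I^*_t,J^*_t)$ be any finite sequence in $\cK'$ with
\[
|I^*_{t+1}-I^*_t|\le\kappa\eps^3,\qquad |J^*_{t+1}-J^*_t|\le\kappa\eps^2,
\]
and, in case (C), with $|I^*_t-I_*|\le\eps^\gamma$. Then there is an orbit such that, for all $t$,
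\[
|I(z_t)-I_t^*|\le C\eps^{1/4},\qquad |J(z_t)-J^*_t|\le\eta .
\]
\end{mainthm}

\section{The action of a near tangent return}\label{sec:action}

Estimates of functions in this section hold together with all derivatives.

\subsection{Impacts as motion along the wall}

Trajectories are characteristics of the energy surface, and a reflection is a motion along a characteristic of the wall \cite{Mel}. Indeed, regard the wall as a hypersurface in phase space. Its characteristics are the lines on which $q$ is fixed and $p$ moves in the normal direction. A reflection joins the two points at which such a line meets the energy surface.

We write both hypersurfaces as graphs. The energy surface is $A=A_*-\cG^0(\varphi,\theta,I)$, where $\cG^0=\cH+\eps U+O(\eps^2)$ and $U=V_c/\omega_1$. With $V_1'=V_1'(q_1^w)<0$ and $\omega_1=\omega_1(A_*)$,
\[
q_1(\varphi,A)=q_1^w-\frac{\omega_1}{|V_1'|}(A-A_*)+\frac{|V_1'|}{2\omega_1^2}\varphi^2+\cdots .
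\]
Hence on a fixed interval $|\varphi|\le\varphi_0$ the wall is a graph $A=A_*-\cG^w(\varphi,\theta,I)$. At $\eps=0$ we have $\cG^w=w(\varphi)$, where $w$ is even and
\[
w=-4\beta\varphi^2+O(\varphi^4),\qquad \beta=(V_1')^2/(8\omega_1^3).
\]
The term of order $\eps$ in $\cG^w$ at $\varphi=0$ is $-\eps V_1'W/\omega_1$.

The characteristics of a graph $A=A_*-\cG$ solve Hamilton's equations for $\cG$, with $\varphi$ as time. So a trajectory follows $\cG^0$ while
\[
D=\cG^0-\cG^w
\]
is positive, and follows $\cG^w$ while $D$ is negative. For $|\varphi|\ge\varphi_0$ a near tangent trajectory is far from the wall. Dividing all actions by $\beta$ rescales $J$ and $h$ by the same factor, so we assume $\beta=1$.

\subsection{Averaging the coupling}\label{sec:avg}

This step is needed only in case (C). Let $U_{mk}(I)$ be the Fourier coefficients of $U$, and put $\Delta_{mk}=m+k\cdot\rho(I)$. Let $\zeta$ be a smooth function that vanishes near $0$ and equals $1$ outside $[-\frac12,\frac12]$. Set
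\[
\chi=\sum_{(m,k)\ne0}\zeta\big(c_D^{-1}|(m,k)|^{\nu_D}\Delta_{mk}\big)\frac{U_{mk}(I)}{2\pi i\Delta_{mk}}\,e^{2\pi i(m\varphi+k\cdot\theta)} .
\]
The derivatives of the multipliers grow polynomially in $(m,k)$, so $\chi$ is smooth. It satisfies $(\partial_\varphi+\rho\cdot\partial_\theta)\chi=U-U_{00}-U_{res}$.

On the ball $|I-I_*|\le3\eps^\gamma$, the remainder $U_{res}$ contains only harmonics with $|(m,k)|^{\nu_D+1}\ge c\,\eps^{-\gamma}$. We delete its other harmonics. This changes nothing on the ball and makes $U_{res}=O(\eps)$ everywhere.

Now change coordinates by the time-$\eps$ flow of $\chi$ in the full phase space, which preserves $\varphi$. With $\cH_\eps=\cH+\eps U_{00}$ we obtain
\begin{equation}\label{eq:nf}
\cG^0=\cH_\eps(I)+O(\eps^2),\qquad
\cG^w=w(\varphi)-\eps h_1(\varphi,\theta,I)+O(\eps^2),
\end{equation}
where $h_1(0,\theta,I)$ is the function $h$ of \eqref{eq:h}. In case (W), \eqref{eq:nf} holds without any change of coordinates.

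\subsection{The generating function}

Fix a compact convex set $\cD_0\subset\cD$ whose interior contains the actions of interest. Modify $\cH_\eps$ outside a neighborhood of $\cD_0$ so that it is uniformly convex on $\R^d$, with bounded derivatives of order at least two. Let $\ell$ be its Legendre transform. Cut off $h$ outside the same neighborhood.

Put $\delta=\sqrt\eps$ and fix $r_0>0$. For $x,y\in\R^d$ and $r\in[0,r_0]$ write
\[
\theta=\frac{x+y}2,\qquad u=\frac{y-x}{1-\delta r},\qquad P=\nabla\ell(u).
\]
The number $\sigma=\delta r$ will be the part of the phase $\varphi$ that is skipped by the impact.

\begin{prop}\label{prop:L}
For small $\eps$ there is a smooth function
\begin{equation}\label{eq:L}
\cL(x,y,r)=(1-\delta r)\,\ell(u)+\delta^3\Big(\frac{r^3}3+r\,h(\theta,P)\Big)+R(\theta,u,r)
\end{equation}
with the following properties. The remainder is periodic in $\theta$, vanishes for large $|u|$, and satisfies
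\begin{equation}\label{eq:R}
|\partial_{\theta,r}^{\,i}R|\le C_i\delta^4,\qquad
|\partial_{\theta,r}^{\,i}\partial_u^{\,j}R|\le C_{ij}\delta^{5-2j}\quad(j\ge1).
\end{equation}
Suppose that $P\in\cD_0$ and $\cH_\eps(P)=O(\eps)$, and, in case (C), that $|P-I_*|\le2\eps^\gamma$. If
\begin{equation}\label{eq:crit}
r>0,\ \ \partial_r\cL=0\qquad\text{or}\qquad r=0,\ \ \partial_r\cL\ge0,
\end{equation}
then $\mathcal F_\eps(x,-\partial_x\cL)=(y,\partial_y\cL)$.
\end{prop}

The proof gives $R=O(\delta^4)$ with all derivatives. The weaker form \eqref{eq:R} is stated for use in Lemma \ref{lem:shear}.

\begin{proof}
For small $m$ and $\sigma$ put $\varphi_\pm=m\pm\sigma/2$. Follow $\cG^0$ from $\varphi=-\frac12$ to $\varphi_-$, then $\cG^w$ up to $\varphi_+$, and then $\cG^0$ up to $\frac12$, whether or not these switching times are physical. This defines a smooth exact symplectic map, which is $O(\eps)$-close to $(x,I)\mapsto(x+(1-\sigma)\rho(I),I)$. By convexity the path is determined by its end angles $x$ and $y$. Its action
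\[
S(x,y,m,\sigma)=\int I\cdot d\theta-\cG\,d\varphi
\]
generates the map. If $D_\pm$ are the values of $D$ at the two switching points, the first variation formula gives
\[
\partial_\sigma S=\tfrac12(D_++D_-),\qquad \partial_mS=D_+-D_- .
\]

Since $\{D,\cG^0\}=\{D,\cG^w\}$, the derivative $\dot D$ at a given point is the same along the two flows. Along either flow, $\ddot D=8+O(\eps+\varphi^2)>0$.

The quotient $\partial_mS/\sigma$ is the mean of $\dot D$ over the wall arc. It is smooth up to $\sigma=0$ and equals $(w(\varphi_-)-w(\varphi_+))/\sigma+O(\eps)$. As $w$ is even, the implicit function theorem gives a unique zero $m=m(x,y,\sigma)=O(\eps)$. Let $\cL$ be the value of $S$ at this $m$ and at $\sigma=\delta r$. Then $\partial_r\cL=\delta D_+=\delta D_-$.

Suppose $r>0$ and $\partial_r\cL=0$. Both switching points then lie on the wall and on the energy surface, so the wall arc is a reflection. By convexity of $D$, we have $\dot D<0$ at the start of this arc and $\dot D>0$ at its end. Hence $D>0$ on both free arcs. Suppose instead that $r=0$ and $\partial_r\cL\ge0$. Then $\dot D=0$ and $D\ge0$ at $\varphi=m$, so $D\ge0$ along the whole path. In both cases the path is a trajectory of the wall system.

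For the Hamiltonians $\cH_\eps(I)$ and $w(\varphi)$, and for $m=0$, the action equals
\[
(1-\sigma)\ell(u)-\int_{-\sigma/2}^{\sigma/2}w\,d\varphi=(1-\sigma)\ell(u)+\frac{\sigma^3}3+O(\sigma^5).
\]
The wall arc of this path stays at the point $(\theta,P)$. So the term $-\eps h_1$ adds
\[
\eps\int_{-\sigma/2}^{\sigma/2}h_1(\varphi,\theta,P)\,d\varphi+O(\eps^2)=\eps\sigma h(\theta,P)+O(\eps\sigma^3+\eps^2).
\]
The other terms of \eqref{eq:nf}, and the shift of $m$, add $O(\eps^2)$. Substituting $\sigma=\delta r$ and cutting off the remainder gives \eqref{eq:L}.
\end{proof}

\section{The variational problem}\label{sec:var}

Sections \ref{sec:var}--\ref{sec:gap} prove Theorem \ref{thm:shadow}. They use only the conclusion of Proposition \ref{prop:L}.

\subsection{Constants and equidistribution}

Write $\langle\cdot\rangle$ for the mean over $\T^d$. A prime on a function of $\theta$ denotes the derivative $\rho(I)\cdot\nabla_\theta$, so the mean of such a derivative is zero. Put
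\[
\hat r(K)=\sqrt{\max(-K,0)},\qquad g(K)=\min_{r\ge0}\Big(\frac{r^3}3+rK\Big)=-\frac23\hat r(K)^3 .
\]
For fixed $I$ let $\bar g(J)=\langle g(J+h)\rangle$ and $\bar r(J)=\langle\hat r(J+h)\rangle$. The function $\bar g$ is concave, with derivative $\bar r$.

By compactness there are $m_0,\eta_0,b_0>0$ such that the following holds for all $(I,J^*)\in\cK$. The points of Definition \ref{def:adm} can be chosen so that
\begin{equation}\label{eq:m0}
|h'(\vartheta_k)|\ge3m_0,\qquad \max_k|n_k\cdot\xi|\ge m_0|\xi|\quad\text{for all }\xi\in\R^d .
\end{equation}
For $|J-J^*|\le\eta_0$, the set $\{J+h\le-\eta_0\}$ has measure bounded away from zero. Consequently, on this range of $J$, we have $\bar r\ge b_0$ and $\bar r$ decreases at rate at least $b_0$. Choose $r_0$ with $r_0^2\ge4(|J^*|+\max|h|+\eta_0+1)$ on $\cK$.

The other parameters are chosen in the order
\begin{equation}\label{eq:order}
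a,\quad \Lambda_1,\quad \lambda,\quad \eta,\quad \Lambda_2,\quad \eta_1,\quad k_0,\quad N,\quad \kappa,\quad \eps .
\end{equation}
Here $\Lambda_1,\Lambda_2,k_0,N$ are large and the rest are small, each in terms of its predecessors. We may decrease the given $\eta$. We take $\eta\le\min(a^2,\eta_0/2)$ and $N\kappa\le1$. The constants $C$, and those in $O(\cdot)$, depend only on the system and on $\cK$. The symbol $o(1)$ refers to $\eps\to0$ with all other parameters fixed.

Let $\psi(K)$ be a continuous function with $0\le2\hat r\psi\le1$, which vanishes for $K\ge-\lambda$ and equals $1/(2\hat r)$ for $K\le-2\lambda$. Our \emph{test functions} on $\T^d$ are
\[
g(K),\quad \hat r(K),\quad \hat r(K)h',\quad \hat r(K)h'',\quad \psi(K),\quad \psi(K)h',\quad \psi(K)(h')^2,
\]
where $K=J+h(\cdot,I)$, $(I,J^*)\in\cK$ and $|J-J^*|\le\eta_0$. We add all translates of a non-negative bump function of mean one, supported in a ball of radius $a^2/2$.

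This family is compact in $C(\T^d)$. So its members are uniformly approximated within $\eta_1/2$ by their Fej\'er sums of some order $k_0$. This defines $k_0$. Since $\cK'$ has no resonance of order at most $k_0$, there is $N$ such that
\begin{equation}\label{eq:equi}
\Big|\frac1N\sum_{i=0}^{N-1}\Psi(\theta+i\rho(I))-\langle\Psi\rangle\Big|\le\eta_1
\end{equation}
for all test functions $\Psi$, all $\theta$, and all $I$ occurring in $\cK'$. In particular these orbit segments are $a^2/2$-dense.

We apply \eqref{eq:equi} block by block to long sequences with $\theta_{t+1}-\theta_t=\rho(I)+o(1)$. Bounded weights, and parameters of $\Psi$, may vary by $o(1)$ per step. The error in an average is then $\eta_1+o(1)$, times the bound on the weights.

\subsection{The functional}

Extend the sequence $(I^*_t,J^*_t)$ by $\lceil\eps^{-2}\rceil$ constant terms at each end. Define $c_t=I_t^*+s_t\rho(I^*_t)$, with $s_t=O(\eps)$, by the equation $\cH_\eps(c_t)=\eps J_t^*$. After changing $\kappa$ by a constant factor,
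\[
|c_{t+1}-c_t|\le\mu:=\kappa\eps^3=\kappa\delta^6 .
\]

A \emph{configuration} is a sequence of points $x_t\in\R^d$ and numbers $r_t\in[0,r_0]$. We denote by $\cL_t,\theta_t,u_t,P_t$ the quantities attached to $(x_t,x_{t+1},r_t)$. We also put
\[
J_t=\cH_\eps(P_t)/\eps,\qquad K_t=J_t+h(\theta_t,P_t).
\]

We now describe how the pattern of impacts locates $x_t$. Fix a finite $a^2$-dense set $Z\subset\T^d$. For each $t$ take the points $\vartheta_k$ of the pair $(I^*_t,J^*_t)$, and put
\[
\vartheta_k^\pm=\vartheta_k\mp a^{3/2}n_k/|n_k|^2 .
\]
For each $z\in Z$ choose integers $0\le i_k^\pm<N$, depending on $t$ and $z$, such that $z+(i^\pm_k+\frac12)\rho(I^*_t)$ is within $a^2$ of $\vartheta_k^\pm$.

\begin{defn}
A \emph{label} is a point $\hat z\in\R^d$ that projects to some $z\in Z$. It \emph{fits} a configuration at time $t$ if
\begin{equation}\label{eq:fit}
|x_t-\hat z|\le a,\qquad r_{t+i_k^+}\ge\delta,\qquad r_{t+i_k^-}\le\delta\qquad(1\le k\le d).
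\end{equation}
\end{defn}

Let $e_t$ be the minimum of $(c_{t+1}-c_t)\cdot(\hat z-x_t)$ over the labels that fit at time $t$. If none fits, let $e_t=2|c_{t+1}-c_t|$. Where $c_{t+1}=c_t$, we have simply $e_t=0$.

The function $e_t$ is lower semicontinuous and $|e_t|\le2\mu$. It depends only on $x_t$ modulo $\Z^d$ and on $r_t,\dots,r_{t+N-1}$. Define
\[
\cA_0=\sum_t\big(\cL_t-c_{t+1}\cdot(x_{t+1}-x_t)\big),\qquad \cA=\cA_0+\sum_te_t .
\]
The functional $\cA$ is invariant under a common integer translation of all $x_t$, and it is coercive in the increments. So it attains its minimum, with free ends.

From now on $(x_t,r_t)$ is a minimizer. The statements below concern times whose distance from the two ends is at least a fixed multiple of $\eps^{-2}$. Each proof involves only $o(\eps^{-2})$ neighboring times, so the ends play no role.

Put $I_t^-=-\partial_x\cL_t$ and $I_t^+=\partial_y\cL_t$. By \eqref{eq:L} and \eqref{eq:R},
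\begin{equation}\label{eq:mom}
I_t^\pm=P_t+O(\delta^3),\qquad I_t^+-I_t^-=\delta^3r_t\nabla_\theta h(\theta_t,P_t)+O(\delta^4).
\end{equation}

\begin{lem}\label{lem:pseudo}
We have $|I^-_{t+1}-I^+_t|\le C\sqrt\kappa\,\delta^3$ and $|P_{t+1}-P_t|\le C\delta^3$. If $P_t\in\cD_0$, then
\begin{equation}\label{eq:rK}
r_t\ge\delta^2\ \Rightarrow\ K_t+r_t^2\le C\delta,\qquad
r_t\le r_0-\delta^2\ \Rightarrow\ K_t+r_t^2\ge-C\delta .
\end{equation}
If moreover $|J_t-J_t^*|\le\eta_0$, then $r_t=\hat r(K_t)+O(\sqrt\delta)$, and in particular $r_t<r_0$.
\end{lem}

\begin{proof}
Moving one point $x_{t+1}$ changes $\sum e_s$ by at most $4\mu$. The Hessian of $\cA_0$ in this point is bounded. Hence its gradient, $I_t^+-I^-_{t+1}+c_{t+2}-c_{t+1}$, is $O(\sqrt\mu)$. Together with \eqref{eq:mom} this gives the first two bounds.

If $P_t\in\cD_0$, then
\[
\partial_r\cL_t=\delta^3(K_t+r_t^2)+O(\delta^4),\qquad \partial_r^2\cL_t=O(\delta^2).
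\]
Changing $r_t$ by $\pm\delta^2$ changes $\sum e_s$ by at most $4N\mu\le4\delta^6$. So $\pm\partial_r\cL_t\ge-C\delta^4$ whenever this change is allowed. This is \eqref{eq:rK}. The last assertion follows from it and from the choice of $r_0$.
\end{proof}

\section{Minimizers stay near tangency}\label{sec:near}

We first control the level at some time in every long interval, and then at all times. Let $T_0=\lceil\delta^{-5/2}\rceil$. During $O(T_0)$ steps, $c_t$ moves by $O(\delta^{7/2})$ and $J_t^*$ by $o(1)$. Within such an interval we therefore freeze $c$, $J^*$, the function $h$ and the vector $\rho=\nabla\cH_\eps(c)$.

\begin{lem}\label{lem:mean}
We have $|P_t-c_t|\le C\delta^{1/2}$. Every interval of $T_0$ steps contains a time at which $|J_t-J^*|\le\eta/4$.
\end{lem}

\begin{proof}
On the given interval put $Q_t=\cL_t-c\cdot(x_{t+1}-x_t)+\cH_\eps(c)$. Since $\cH_\eps(c)=\eps J^*$,
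\[
Q_t=(1-\delta r_t)\big[\ell(u_t)-c\cdot u_t+\cH_\eps(c)\big]
+\delta^3\Big(\frac{r_t^3}3+r_t\big(J^*+h(\theta_t,P_t)\big)\Big)+O(\delta^4).
\]
The square bracket is comparable to $|P_t-c|^2$. Let
\[
K_t^*=J^*+h(\theta_t,c),\qquad X_t=\tfrac13r_t^3+r_tK_t^*-g(K^*_t)\ge0 .
\]
Then
\[
Q_t\ge C^{-1}|P_t-c|^2+\delta^3\big(g(K_t^*)+X_t\big)-C\delta^4 .
\]

We build a competitor with the same initial point. Except during the last $T'=\lceil\delta^{-2}\rceil$ steps, take $u=\rho$ and $r=\hat r(J^*+h(x+\rho/2,c))$. During the last $T'$ steps take $r=0$ and a constant $u=\rho+O(1/T')$, chosen so that the path ends at an integer translate of the original endpoint. Translate the rest of the configuration by the same integer vector.

The last $T'$ steps contribute $O(\delta^2)$ to $\sum Q_t$. Also $\delta^3T'=o(\delta^3T_0)$. So by \eqref{eq:equi} the competitor has
\[
\sum Q_t\le\delta^3T_0\big(\bar g(J^*)+\eta_1+o(1)\big).
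\]
The terms $e_t$, and the replacement of $c_{t+1}$ by $c$, affect the comparison by at most $C\delta^{7/2}\sum(1+|P_t-c|)$. Minimality therefore gives
\begin{equation}\label{eq:mean}
\frac1{T_0}\sum\Big(\frac{|P_t-c|^2}{C\delta^3}+X_t\Big)\le\bar g(J^*)-\frac1{T_0}\sum g(K_t^*)+\eta_1+o(1).
\end{equation}

The right side is bounded, so $|P_t-c|\le C\delta^{3/2}$ at some time. By Lemma \ref{lem:pseudo}, $|P_t-c|\le C\delta^{1/2}$ on the whole interval.

Now \eqref{eq:equi} applies to the minimizer as well, and \eqref{eq:mean} shows that the mean of $X_t$ is at most $3\eta_1$. Also by \eqref{eq:equi}, $\hat r(K_t^*)\ge b_0/2$ for a fraction at least $1/C$ of the times. At one of these times $X_t\le C\eta_1$. There, with $\hat r=\hat r(K^*_t)$,
\[
X_t=\tfrac13(r_t-\hat r)^2(r_t+2\hat r),
\]
so $|r_t-\hat r|\le C\sqrt{\eta_1}$. Both inequalities in \eqref{eq:rK} then apply, and give $|J_t-J^*|\le C\sqrt{\eta_1}+o(1)\le\eta/4$.
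\end{proof}

The next lemma shows that $-\eps J$ is, approximately, the cost of inserting one more return.

\begin{lem}\label{lem:insert}
Suppose $|J_s-J^*|\le\eta$, and let $T=\lceil\Lambda_2/\delta\rceil$.
\begin{enumerate}
\item[(a)] $|J_t-J_s|\le\eta_2:=C\Lambda_2(\eta_1+\sqrt\kappa)$ for $|t-s|\le2T$.
\item[(b)] For $\iota=\pm1$ there is a path of $T+\iota$ steps from $x_s$ to $x_{s+T}$, staying within $C\Lambda_2$ of the minimizer, whose sum of $\cL$ is at most
\[
\sum_{t=s}^{s+T-1}\cL_t+\eps\Big(-\iota J_s+\frac\eta{10}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) As long as $|J_t-J^*|\le\eta_0$, Lemma \ref{lem:pseudo} and \eqref{eq:mom} give
\[
\frac{\cH_\eps(I^-_{t+1})-\cH_\eps(I^-_t)}{\eps}
=\delta\Big(\hat r\big(J_t+h(\theta_t)\big)h'(\theta_t)+O(\sqrt\kappa)+o(1)\Big).
\]
Moreover $J_t=\cH_\eps(I_t^-)/\eps+O(\delta)$. The function $\hat r(J+h)h'=(g(J+h))'$ has mean zero. Summing and using \eqref{eq:equi} gives (a). Since $\eta_2\ll\eta$, the condition $|J_t-J^*|\le\eta_0$ persists throughout.

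(b) Put $\Theta=\sum(1-\delta r_t)$ and $\bar u=(x_{s+T}-x_s)/\Theta$, where the sum is over $s\le t<s+T$. Thus $\bar u$ is a weighted mean of the $u_t$. For a parameter $\tilde J$, define a path of $T+\iota$ steps by $\tilde x_s=x_s$ and
\[
\tilde r_t=\hat r\big(\tilde J+h(\tilde x_t+\bar u/2)\big),\qquad \tilde x_{t+1}=\tilde x_t+(1-\delta\tilde r_t)\bar u .
\]
It ends at $x_{s+T}$ if
\begin{equation}\label{eq:match}
\delta\sum\tilde r_t=\delta\sum r_t+\iota .
\end{equation}

In the rest of this proof, $\approx$ denotes equality up to $C\Lambda_2(\eta_1+\sqrt{\eta_2})+o(1)$. By (a) and \eqref{eq:equi},
\[
\delta\sum r_t\approx\Lambda_2\bar r(J_s),\qquad \delta\sum\tilde r_t\approx\Lambda_2\bar r(\tilde J).
\]
The left side of \eqref{eq:match} is continuous in $\tilde J$, and $\bar r$ decreases at rate at least $b_0$. So \eqref{eq:match} has a solution with $|\tilde J-J_s|\le2/(b_0\Lambda_2)\le\eta/20$.

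By Jensen's inequality, $\Theta\ell(\bar u)\le\sum(1-\delta r_t)\ell(u_t)$. Hence the first term of \eqref{eq:L} does not increase. The remainders contribute $o(\eps)$. Write $\frac13r^3+rh=\frac13r^3+r(J+h)-Jr$, with $J=\tilde J$ on the new path and $J=J_s$ on the old one. The change of the second term of \eqref{eq:L}, divided by $\eps$, is then
\[
\approx\Lambda_2\big(\bar g(\tilde J)-\bar g(J_s)\big)-\tilde J\,\delta\sum\tilde r_t+J_s\,\delta\sum r_t .
\]
By concavity, $\bar g(\tilde J)-\bar g(J_s)\le\bar r(J_s)(\tilde J-J_s)$. With \eqref{eq:match}, the last display is at most a quantity $\approx-\iota\tilde J$. The choice of $\eta_1$ and $\kappa$ after $\Lambda_2$ completes the proof.
\end{proof}

\begin{prop}\label{prop:level}
We have $|J_t-J_t^*|\le0.9\,\eta$.
\end{prop}

\begin{proof}
Suppose that this fails at some time. By Lemma \ref{lem:mean}, within $T_0$ steps there is a time $s_1$ with $|J_{s_1}-J^*|\le\eta/4$. Since $J_t$ changes by $O(\delta)$ per step, there is also a time $s_2$ in between with $\frac34\eta\le|J_{s_2}-J^*|\le\eta$.

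By Lemma \ref{lem:insert}(a), the intervals $[s_i,s_i+T]$ are disjoint. Insert a step in the interval with the larger level, and remove a step from the other one. Between the intervals, shift the index of the configuration by one. The total number of steps is unchanged. By Lemma \ref{lem:insert}(b), $\sum\cL_t$ decreases by at least $(\frac12-\frac15)\eta\eps$.

Only $O(T_0)$ of the points $x_t$ move, each by at most $C\Lambda_2$. Summation by parts shows that the other terms of $\cA$ change by at most $C\Lambda_2\mu T_0=o(\eps)$. This contradicts minimality.
\end{proof}

\section{Minimizers avoid grazing}\label{sec:gap}

We must show that none of the inequalities \eqref{eq:fit} is an equality for the minimizer.

\begin{lem}\label{lem:labels}
At each time $t$ some label fits. Every label that fits satisfies $|x_t-\hat z|\le a/2$, and $|h'(\theta_{t+i})|\ge2m_0$ for its indices $i=i_k^\pm$.
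\end{lem}

\begin{proof}
Let $x_t=\hat z+\xi$ with $|\xi|\le a$. For $i=i_k^\pm$ we have
\[
\theta_{t+i}=x_t+(i+\tfrac12)\rho+o(1)=\vartheta_k^\pm+\xi+O(a^2)\pmod{\Z^d}.
\]
For small $a$, the bound on $h'$ follows from \eqref{eq:m0}. By Proposition \ref{prop:level} and $\eta\le a^2$,
\[
K_{t+i_k^\pm}=\mp a^{3/2}+n_k\cdot\xi+O(a^2).
\]
By \eqref{eq:rK}, $r\ge\delta$ implies $K\le C\delta$, and $r\le\delta$ implies $K\ge-C\delta$. So a label with $|\xi|\le a^2$ fits, and such a label exists. Conversely, if the label fits, then $|n_k\cdot\xi|\le2a^{3/2}$ for all $k$. By \eqref{eq:m0}, $|\xi|\le2a^{3/2}/m_0\le a/2$.
\end{proof}

The next proposition is where the tangency enters. The stiffness of the action in the variable $r$ is proportional to $r$, so it vanishes at grazing. A nearly grazing step therefore lets the past and the future of the configuration slide along $\rho$ almost independently. The slope $h'$ makes one such motion profitable.

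\begin{prop}\label{prop:gap}
If $|h'(\theta_s)|\ge2m_0$, then $r_s\ne\delta$.
\end{prop}

\begin{proof}
Suppose $r_s=\delta$, and let $T=\lceil\Lambda_1/\delta\rceil$. We consider variations
\[
x_t+\varsigma\,\xi_t\,u_s,\qquad r_t+\varsigma\,\nu_t,\qquad |\varsigma|\le\eps/2,
\]
with real numbers $\xi_t,\nu_t$ such that
\[
\xi_{t+1}-\xi_t=-\delta\nu_t,\qquad \xi_t=0\ \text{ for }t\le s-T\text{ and for }t>s+T .
\]
Put $\bar\xi_t=(\xi_t+\xi_{t+1})/2$.

\emph{Step 1: the second variation.}
The quantity $(1-\delta r_t)(u_t-u_s)=x_{t+1}-x_t-(1-\delta r_t)u_s$ does not depend on $\varsigma$. By Lemma \ref{lem:pseudo}, $|u_t-u_s|\le C\Lambda_1\delta^2$. Denoting $\varsigma$-derivatives by dots, we get
\[
|\dot u_t|\le C\Lambda_1\delta^3|\nu_t|,\qquad |\ddot u_t|\le C\Lambda_1\delta^4\nu_t^2 .
\]
The first term of \eqref{eq:L} is homogeneous of degree one in $(y-x,1-\delta r)$. Its second derivative is therefore $(1-\delta r_t)D^2\ell[\dot u_t,\dot u_t]$. The angle $\theta_t$ moves with velocity $\bar\xi_tu_s$. Using \eqref{eq:R}, we obtain
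\begin{equation}\label{eq:second}
\ddot\cL_t=\delta^3\big(2r_t\nu_t^2+2\nu_t\bar\xi_t\,h'+r_t\bar\xi_t^2\,h''\big)+O\big(\delta^4(\nu_t^2+\bar\xi_t^2)\big).
\end{equation}
Here the coefficients are evaluated on the varied configuration, and the derivatives of $h$ are taken along $u_s$. They differ by $o(1)$ from the values $h'(\theta_t)$ and $h''(\theta_t)$ of the frozen function.

\emph{Step 2: the grazing step.}
Take $\bar\xi_s=1$ and $\nu_s=Y/\delta$ with $|Y|\le1$. Then $\xi_s,\xi_{s+1}\in[\frac12,\frac32]$, and the varied $r_s$ stays in $[\delta/2,3\delta/2]$. By \eqref{eq:second},
\[
\ddot\cL_s\le\delta^2\big(C_1Y^2+2Yh'(\theta_s)+o(1)\big),
\]
where $C_1$ depends only on the system and on $\cK$. Take $|Y|=\min(1,m_0/C_1)$, with the sign opposite to that of $h'(\theta_s)$. Then
\begin{equation}\label{eq:gain}
\ddot\cL_s\le-m_1\delta^2,\qquad m_1:=m_0|Y| .
\end{equation}

\emph{Step 3: the tails.}
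We must bring $\xi_t$ back to zero at a smaller cost. For $s<t\le s+T$ let $K_t^*=J^*+h(\theta_t)$, and put
\[
\phi_t=\xi_{s+1}\Big(1-\frac{t-s}T\Big),\qquad \nu_t=\psi(K_t^*)\big(\varpi-\phi_th'(\theta_t)\big).
\]
The constant $\varpi$ is determined by the closing condition $\delta\sum\nu_t=\xi_{s+1}$.

In this step, $\approx$ denotes equality up to an error that tends to zero with $\eta,\eta_1,\eps$, for fixed $\Lambda_1$ and $\lambda$. Write $K=J^*+h$. If $2\lambda\le\eta_0$, then $b=\langle\psi(K)\rangle\ge1/C$. Also $\langle\psi(K)h'\rangle=0$, because the integrand is a derivative. So \eqref{eq:equi} gives
\[
\varpi\approx\frac{\xi_{s+1}}{b\Lambda_1},\qquad \bar\xi_t\approx\phi_t .
\]
By Lemma \ref{lem:pseudo} and Proposition \ref{prop:level}, $r_t\approx\hat r(K_t^*)$. In particular $\sqrt\lambda/2\le r_t\le\frac34r_0$ whenever $\nu_t\ne0$, so the variation is allowed.

Since $2\hat r\psi\le1$,
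\[
2\hat r\nu^2+2\nu\phi h'+\hat r\phi^2h''\le\psi\varpi^2+\phi^2\big(\hat rh''-\psi(h')^2\big).
\]
Let $r_\lambda(K)=\int_K^0\psi$. Then $0\le\hat r-r_\lambda\le\sqrt{2\lambda}$, and
\[
\big(r_\lambda(K)h'\big)'=r_\lambda(K)h''-\psi(K)(h')^2 .
\]
Therefore
\[
\langle\hat rh''-\psi(h')^2\rangle=\langle(\hat r-r_\lambda)h''\rangle\le C\sqrt\lambda .
\]
Summing \eqref{eq:second} over the tail with the help of \eqref{eq:equi}, we find that $\delta^{-2}\sum_{t>s}\ddot\cL_t$ is at most a quantity
\[
\approx\Lambda_1\big(b\varpi^2+C\sqrt\lambda\big)\le\frac C{\Lambda_1}+C\Lambda_1\sqrt\lambda+(\text{a term}\approx0).
\]
Choose $\Lambda_1$ large, then $\lambda$ small, and then $\eta$ and $\eta_1$ small, as in \eqref{eq:order}. This makes the bound less than $m_1/4$.

The tail $s-T\le t<s$ is treated in the same way. There $\phi_t$ increases linearly from $0$ to $\xi_s$, and $\varpi\approx-\xi_s/(b\Lambda_1)$. Together with \eqref{eq:gain}, this gives $\ddot\cA_0\le-\frac12m_1\eps$ for $|\varsigma|\le\eps/2$. Hence
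\begin{equation}\label{eq:diff}
\cA_0(\eps/2)+\cA_0(-\eps/2)-2\cA_0(0)\le-\tfrac18m_1\eps^3 .
\end{equation}

\emph{Step 4: the labels.}
The points $x_t$ move by $O(\eps)$, and no $r_t$ other than $r_s$ crosses the value $\delta$. Consider a time $t$ outside $(s-N,s]$. By Lemma \ref{lem:labels}, the label that realizes $e_t$ continues to fit. So $e_t$ is bounded above by an affine function of $\varsigma$, with equality at $\varsigma=0$. Its second difference is therefore non-positive.

Each of the other $N$ terms has second difference at most $8\mu=8\kappa\eps^3$. If $64N\kappa<m_1$, then \eqref{eq:diff} shows that the second difference of $\cA$ is negative. This contradicts minimality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shadow}}

For each $t$ let $\hat z_t$ be a label that realizes $e_t$. By Lemma \ref{lem:labels} and Proposition \ref{prop:gap}, all the inequalities \eqref{eq:fit} are strict for it. So it also fits every nearby configuration. Hence, under small variations away from the ends,
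\[
\cA\le\cA_0+\sum_t(c_{t+1}-c_t)\cdot(\hat z_t-x_t),
\]
with equality at the minimizer. The right side therefore has a local minimum there.

Its terms that are linear in $x_t$ cancel, so it equals $\sum\cL_t$ plus a constant. Thus $I^+_{t-1}=I^-_t$. Since $r_t<r_0$, condition \eqref{eq:crit} holds as well.

By Lemma \ref{lem:mean} and Proposition \ref{prop:level}, the remaining hypotheses of Proposition \ref{prop:L} are satisfied. In case (C) this uses $\gamma<\frac14$. So $z_t=(x_t,I_t^-)$ is an orbit of $\mathcal F_\eps$. The same two results, with \eqref{eq:mom}, give the stated estimates. No constant depends on the length of the sequence. \qed

\section{Connecting and diffusing orbits}\label{sec:appl}

\subsection{Proof of Theorems \ref{thm:arnold} and \ref{thm:nek}}

In Theorem \ref{thm:arnold}, $h$ is a negative multiple of $W(q'(\theta,I))$. The point $q'(\theta,I)$ ranges over a box, on which $W$ is strictly monotone in each variable. So $h(\cdot,I)$ has a unique minimum, which is attained at a corner of the box. The Hessian there is diagonal, with entries proportional to $\partial_{q_i}W\cdot\partial_{\theta_i}^2q_i\ne0$.

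Hence, for a small $\lambda_0>0$, the pairs $(I,-\min h(\cdot,I)-\lambda_0)$ with $I\in\Gamma_0$ form a compact admissible set $\cK$. Their second coordinate is a Lipschitz function of $I$. Apply Theorem \ref{thm:shadow} to the part of $\cK$ over the curve, with $I^*_t=I^*(\kappa\eps^3t)$.

For Theorem \ref{thm:nek}, let $\cK$ be the product of a small closed neighborhood of $I_*$ in $\Gamma$ with $\{J_*\}$. A smaller neighborhood contains no resonance of order at most $k_0$. Apply Theorem \ref{thm:shadow} there, in case (C). \qed

\subsection{Arbitrary shear in two degrees of freedom}

For $n=2$ the convexity condition can be arranged by a change of coordinates. The idea is to hide the unwanted shear behind the wall.

\begin{lem}\label{lem:shear}
Let $n=2$, let $I_*$ be Diophantine and $h$ non-constant, and fix a compact interval of levels below $J_+$. For every large constant $B$ there are canonical coordinates in which Proposition \ref{prop:L} holds for these levels, with $\cH_\eps$ replaced by $\cH_\eps+\frac B2\cH_\eps^2$. They change $J$, and move the section, by $O(\eps)$.
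\end{lem}

The new Hamiltonian is convex near $I_*$, since its second derivative there is $\cH''+B\rho^2+o(1)$.

\begin{proof}
Write $\rho_*=\rho(I_*)$. For $\varphi=O(\delta)$ we have
\[
D/\eps=J+h(\theta)+4(\varphi/\delta)^2+O(\delta).
\]
So there are an arc $\mathcal O$ around the minimum of $h$ and a constant $c_1>0$ such that, for the given levels, $D/\eps$ is negative and bounded away from zero on
\[
\mathcal Z=\{|\varphi|\le c_1\delta,\ \theta\in\mathcal O\}.
\]
For $|\varphi|\ge r_0\delta$ there is no contact with the wall.

Take a smooth function $f_0$ of mean $B$, supported inside $\mathcal O$. Since $\rho_*$ is Diophantine, the equation $f_1(\theta)-f_1(\theta-\rho_*)=f_0(\theta)-B$ has a smooth solution. Put
\[
F(\varphi,\theta)=f_1(\theta-\rho_*\varphi)-B\varphi\qquad(0<\varphi<1),
\]
and extend $F$ periodically in $\varphi$. Near $\varphi=0$ it is a smooth function plus $\mathbf 1_{\varphi>0}\,f_0(\theta-\rho_*\varphi)$. Replace this step by a smooth function of $\varphi/\delta$ that agrees with it for $|\varphi|\ge c_1\delta/2$. Outside a smaller subset of $\mathcal Z$ we still have $(\partial_\varphi+\rho_*\partial_\theta)F=-B$.

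Change coordinates by the time-one flow of $\frac12F\,(A-A_*)^2$, in the region $A-A_*=O(\eps)$. This flow fixes $\theta$, moves $\varphi$ by $O(\delta^2)$ and moves $I$ by $O(\delta^4)$. In the variables $\varphi/\delta$ and $(A-A_*)/\eps$ it is $O(\delta)$-close to the identity. Substituting it in the two graphs gives
\begin{align*}
\cG^0&\ \longmapsto\ \cG^0+\tfrac B2\cH_\eps^2+\delta^6\Upsilon_0(\varphi,\theta,J)&&\text{outside }\mathcal Z,\\
\cG^w&\ \longmapsto\ \cG^w+\delta^3\Upsilon_1(\varphi,\theta)+\delta^5\Upsilon_2(\varphi,\theta,J)&&\text{for }|\varphi|\le r_0\delta .
\end{align*}
The functions $\Upsilon_i$ have bounded derivatives in $\theta$, $J$ and $\varphi/\delta$. The second line uses the fact that $\cG^w$ depends on $J$ only at order $\delta^4$.

Extend $\Upsilon_0$ over $\mathcal Z$ with the same bounds, and use the first line as the definition of $\cG^0$ there too. Cut off $\Upsilon_0$ and $\Upsilon_2$ outside a bounded range of $J$.

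We repeat the proof of Proposition \ref{prop:L} for these Hamiltonians, with $|\varphi_\pm|\le r_0\delta$. The terms $\Upsilon_i$ change the twist of the map with prescribed switching times by $O(\delta^2)$, so its generating function exists. We have $\ddot D=8+O(\delta)$, and $m=O(\delta^2)$.

The wall arc has length $O(\delta)$. So the terms $\Upsilon_i$ add $O(\delta^4)$ to the action, and their $J$-dependent part is $O(\delta^6)$. Each $u$-derivative of this part costs a factor $\delta^{-2}$. Therefore \eqref{eq:R} holds.

Finally, under \eqref{eq:crit} the free arcs satisfy $D\ge0$. They do not enter $\mathcal Z$, the only place where we altered the energy surface. So the path is again a trajectory of the wall system.
\end{proof}

\subsection{Proof of Theorem \ref{thm:band}}

(a) For $J_-<J<J_+$ the function $J+h$ changes sign. A non-degenerate critical point is a strict local extremum, so $h'\ne0$ at a point where the sign changes. Thus $(I_*,J)$ is admissible.

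We may assume that $\eta$ is small. Apply Theorem \ref{thm:shadow}, with tolerance $\eta/4$, to
\[
\cK'=\cK=\{I_*\}\times[J_-+\eta/2,\,J_+-\eta/2].
\]
If $\cH''(I_*)\le0$, use the coordinates of Lemma \ref{lem:shear}. Let $J_t^*$ travel between the prescribed values at speed $\kappa\eps^2$. This proves (a).

(b) We use Moser's small twist theorem \cite[Theorem 3]{Mos}. Consider a map of an annulus of the form
\[
\bar x=x+\rho_*+s\big(\omega(J)+\phi_1\big),\qquad \bar J=J+s\phi_2,\qquad 0<s\le1,
\]
where $d\omega/dJ\ne0$, and suppose that every closed graph meets its image. The theorem states that the map has an invariant circle if $\phi_1,\phi_2$ are small enough in a fixed $C^l$ norm. The smallness required does not depend on $s$.

We work in the coordinates of \eqref{eq:nf}. On the annulus $J_--\eta<J<J_--\eta/2$, every return has a transversal impact. With $K=J+h(x+\rho_*/2)$, the map is
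\[
\bar x=x+\rho_*-\delta\rho_*\hat r(K)+O(\delta^2),\qquad
\bar J=J+\delta\,(g(K))'+O(\delta^2).
\]
On the annulus $J_++\eta/2<J<J_++\eta$ there are no impacts, and
\[
\bar x=x+\rho_*+\eps\big(\mathrm{const}+\cH''(I_*)J/\rho_*\big)+O(\eps^2),\qquad
\bar J=J+\eps f_2(x)+O(\eps^2),
\]
where $f_2$ is uniformly smooth and has mean zero.

Since $\rho_*$ is Diophantine, one averaging step removes the dependence on $x$ from the first order terms. This gives Moser's form with $\phi_i=O(s)$, where $s=\delta$ in the first annulus and $s=\eps$ in the second. The twist is non-zero, because $\bar r$ is strictly decreasing and $\cH''(I_*)\ne0$. The intersection property follows from exactness.

So each annulus contains an invariant circle. All tangent initial conditions have $J\in[J_--o(1),J_++o(1)]$. Hence their orbits, and the tangency band, lie between the two circles.

Finally, apply (a) with a sufficiently small tolerance to all words of length $j$ in two distinct interior levels. In its proof we may allot the same number $\lceil C\eps^{-2}\rceil$ of returns to each letter. This gives $2^j$ orbit segments of length $j\lceil C\eps^{-2}\rceil$ that are separated by a fixed distance in $J$. The entropy bound follows. \qed

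\section{Discussion}\label{sec:disc}

Grazing acts on minimizing orbits as a system of walls in angle space, each with an action barrier of order $\eps^3$. These walls are present at every sufficiently non-resonant tangent torus and are read off from the profile $h$. This is why no genericity assumption is needed, and why the speed of the drift is polynomial even when all the data are analytic.

The results have several limits.
\begin{itemize}
\item The connecting orbits of Theorem \ref{thm:band} approach the edges of the band within $\eta\eps$, for any $\eta$ and small $\eps$. We do not show that they accumulate on the edges at fixed $\eps$, which is the literal form of the claim in \cite{PR}.
\item Resonances of low order are excluded, because there the cost of the tails in Proposition \ref{prop:gap} need not be small. In particular, the question in \cite{PR} about the strong resonance with negative shear remains open.
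\item With a general coupling and $n\ge3$, we obtain a drift of size $\eps^\gamma$ and not of size one. A longer drift would have to cross resonances of the smooth flow.
\item We do not claim that the exponents $2$ and $3$ are optimal.
\item The theorems concern selected orbits. The transport of typical orbits, and the measure and ergodicity of the singularity set, require other methods.
\end{itemize}

\end{document}
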